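# Hamiltonian cycles in graphs of small twin-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twin-width measures how well a graph can be contracted to a single vertex by merging vertices with similar neighborhoods. Hamiltonian Cycle and Hamiltonian Path are solvable in polynomial time on graphs of twin-width 1 and are NP-complete on graphs of twin-width 4. The cases of twin-width 2 and 3 have been open. We show that both problems are NP-complete on bipartite graphs of twin-width at most 2, even if a contraction sequence is given. The same construction proves NP-completeness on interval bigraphs, probe interval graphs and tolerance graphs. For tolerance graphs, this answers a long-standing question.

Moreover, we solve both problems on $N$-vertex graphs of twin-width at most 2 in time $2^{O(\sqrt N\log N)}$, without a contraction sequence. Under the Exponential Time Hypothesis, time $2^{o(\sqrt N)}$ is impossible.

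## 1 Introduction

Twin-width was introduced by Bonnet, Kim, Thomassé and Watrigant [8]. Bounding it makes first-order model checking tractable when a contraction sequence is given, but most classical NP-hard problems stay hard once the bound reaches 4. It is thus natural to ask at which value a given problem becomes hard.

For Hamiltonian Cycle and Hamiltonian Path, only the two extremes are known. Graphs of twin-width at most 1 are permutation graphs [1], on which both problems are solvable in polynomial time [9]. Grid graphs have twin-width at most 4 [7], and on them both problems are NP-complete [14].

Bonnet and Chang [4] recently proved that graphs of twin-width 2 have bounded mim-width. This gives polynomial-time algorithms for Dominating Set, Feedback Vertex Set and 3-Coloring when a contraction sequence is provided. They also proved that Minimum Coloring is NP-complete on this class. Their table of results leaves both Hamiltonicity problems open for twin-width 2 and for twin-width 3.

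An older question concerns tolerance graphs, which generalize interval graphs by allowing two intervals to overlap slightly without creating an edge [11]. Hamiltonian Cycle is solvable in polynomial time on bounded tolerance graphs, since these are cocomparability graphs [9, 11]. For general tolerance graphs, Giannopoulou and Mertzios [10] name it as a prominent open problem, referring to Spinrad's book [18]. To our knowledge, it has remained open.

In this paper, we settle both questions with one construction. Our starting point is an idea of Heinrich, Lichter, Pakhomenko and Raßmann [12]. In a contraction sequence of width 2, the ends of an inner edge of a red path have no red degree to spare. The cut at this edge therefore evolves as in a sequence of width 1, which makes it a partial half-graph. They deduce that, in twin-width 2, large rank-width forces a highly connected red path carrying a large half-graph.

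We use this obstruction as a blueprint for hard instances. Our graphs consist of a long path of columns, with a partial half-graph between any two consecutive columns. They are dense, but a counting argument along the half-graphs shows that a Hamiltonian cycle can use only a sparse set of their edges.

**Our results.** First, we show that Hamiltonian Cycle and Hamiltonian Path are NP-complete on graphs of twin-width at most 2 (Theorem 3.8). This determines their complexity for every value of the twin-width. The hard instances can be chosen to be interval bigraphs, or to be probe interval graphs and tolerance graphs. The reduction also excludes running time $2^{o(\sqrt N)}$ under the Exponential Time Hypothesis (ETH).

Second, we show that for twin-width 2 this lower bound is tight up to a logarithmic factor in the exponent. Graphs of twin-width at most 2 have rank-width $O(\sqrt N)$, and this leads to an algorithm with running time $2^{O(\sqrt N\log N)}$ (Theorem 4.3). By the theorem of [12], the same algorithm runs in time $N^{O(h)}$ if the input has no semi-induced half-graph $H_h$. Large half-graphs are thus necessary for the hardness.

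**Further related work.** The analysis of red paths in [12] extends that of Bergougnoux et al. [2] for sparse graphs. Several other problems, including 3-Coloring, are NP-complete for twin-width 3 [4, 5]. Sublinear tree-width bounds for sparse graphs with path-like red components appear in [6].

Müller [15] showed that Hamiltonian Cycle is NP-complete on chordal bipartite graphs and solvable in polynomial time on convex graphs. Interval bigraphs lie between these two classes. Our description of graphs by words is a special case of Petkovšek's letter graphs [17]. Adding edges inside one side of a balanced bipartite graph, as we do in Section 3.4, is a standard device.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. Graphs are finite and simple, and $N$ denotes the number of vertices. A *2-factor* is a spanning subgraph in which every vertex has degree 2.

**Twin-width.** Two disjoint vertex sets are *homogeneous* if either all or none of the possible edges between them are present. The *red graph* of a partition of $V(G)$ has the parts as its vertices and joins two parts if they are not homogeneous. A *$d$-sequence* starts with the partition into singletons, merges two parts in each step, and ends with one part, such that every red graph has maximum degree at most $d$. The *twin-width* of $G$ is the least $d$ for which $G$ has a $d$-sequence.

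We need the fact that these graphs have linear neighborhood complexity.

**Theorem 2.1** ([7]). *There is a constant $c\ge1$ such that, for every graph $G$ of twin-width at most 2 and every non-empty $A\subseteq V(G)$, the vertices of $G$ have at most $c|A|$ distinct neighborhoods in $A$.*

**Rank-width and clique-width.** For $X\subseteq V(G)$, let $\rho(X)$ be the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and $V(G)\setminus X$. It satisfies $\rho(X\cup Y)\le\rho(X)+\rho(Y)$ and $\rho(\{v\})\le1$.

A *rank-decomposition* is a rooted binary tree whose leaves are the vertices of $G$. Its width is the maximum of $\rho(X)$ over the leaf sets $X$ of its subtrees. The *rank-width* $\operatorname{rw}(G)$ is the minimum width of a rank-decomposition.

A *$k$-expression* builds a graph from single vertices using $k$ labels. The operations are disjoint union, relabeling, and adding all edges between two different label classes.

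**Theorem 2.2** ([16]). *Given $G$ and $k$, one can, in time $2^{O(k)}N^{O(1)}$, either find a rank-decomposition of width at most $3k+1$ or confirm that $\operatorname{rw}(G)>k$.*

**Theorem 2.3** ([3]). *Given a $k$-expression of $G$, Hamiltonian Cycle can be solved in time $N^{O(k)}$.*

**Half-graphs.** The *half-graph* $H_h$ has vertices $a_1,\dots,a_h,a'_1,\dots,a'_h$, with $a_ia'_j$ an edge exactly if $i\le j$. Its induced subgraphs are *partial half-graphs*. A graph is *$H_h$-semi-free* if there are no two disjoint vertex sets such that the edges between them form $H_h$.

**Theorem 2.4** ([12]). *Every $H_h$-semi-free graph of twin-width at most 2 has rank-width $O(h)$.*

**Interval representations.** Each of the following classes is defined by assigning a closed interval $I_v$ to every vertex $v$.

- An *interval bigraph* is a bipartite graph in which two vertices on opposite sides are adjacent exactly if their intervals intersect.
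- In a *probe interval graph*, some vertices are designated as probes. Two vertices are adjacent exactly if their intervals intersect and at least one of them is a probe.
- In a *tolerance graph*, every vertex $v$ has a tolerance $\tau_v>0$. Two vertices $u,v$ are adjacent exactly if $I_u\cap I_v$ has length at least $\min\{\tau_u,\tau_v\}$.

**Vertex cover.** We reduce from Vertex Cover, which is NP-complete. Under ETH, it cannot be solved in time $2^{o(n+\ell)}$ on graphs with $n$ vertices and $\ell$ edges [13].

## 3 Twin-width 2

In this section, we prove the hardness results. We first describe the graphs we work with, then give the reduction, and finally transfer it to paths and to tolerance graphs.

### 3.1 Paths of half-graphs

A *column word* is a sequence $w=z_1\dots z_N$ of distinct vertices, each assigned to a non-negative integer called its *column*. A vertex is *odd* or *even* according to its column.

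The graph $G(w)$ joins an odd vertex to an even vertex exactly if their columns differ by one and **the odd vertex comes first** in $w$. It has no other edges. Thus $G(w)$ is bipartite, and any two consecutive columns induce a partial half-graph. The graph $G^+(w)$ is obtained from $G(w)$ by turning every odd column into a clique.

**Lemma 3.1.** *For every column word $w$, the graphs $G(w)$ and $G^+(w)$ have twin-width at most 2. A 2-sequence can be computed from $w$ in polynomial time.*

*Proof.* Process the vertices in the order of $w$. Merge each vertex with the part formed by the earlier vertices of its column, if there are any.

In both graphs, whether a vertex is adjacent to an earlier vertex depends only on their two columns. Hence every unprocessed vertex is homogeneous to every other part. Parts from columns at distance at least two have no edges between them. Red edges therefore join only parts from consecutive columns, and the red degree is at most 2.

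When all vertices are processed, the parts are the non-empty columns. Merge them from left to right. Every part still has edges only to its predecessor and its successor, so the red degree stays at most 2. ∎

**Lemma 3.2.** *For every column word $w$, the graph $G(w)$ is an interval bigraph, and $G^+(w)$ is both a probe interval graph and a tolerance graph. The representations can be computed in polynomial time.*

*Proof.* Let $M=N+1$. If $z_s$ lies in column $a$, give it the interval with center $aM$ whose radius is $s$ if $a$ is even and $M-s$ if $a$ is odd. All radii lie in $[N]$. Hence intervals from columns at distance at least two are disjoint, and intervals from the same column overlap in length at least 2.

Let $z_r$ be odd and $z_s$ even, in consecutive columns. Their centers are at distance $M$, and their radii sum to $M+s-r$. The intervals thus overlap in length $s-r\ge1$ if $r<s$, and they are disjoint if $r>s$.

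This represents $G(w)$ as an interval bigraph. Taking the odd vertices as probes represents $G^+(w)$ as a probe interval graph. For a tolerance representation of $G^+(w)$, give the odd vertices tolerance $1$ and the even vertices tolerance $2M$. The latter exceeds the length of every interval. ∎

### 3.2 Encoding a vertex cover instance

Let $\Gamma$ be a graph with vertex set $[n]$ and $\ell$ edges, where $n\ge1$, and let $0\le k\le n$. We ask whether $\Gamma$ has a vertex cover of size exactly $k$. This is equivalent to asking for one of size at most $k$.

Set $m=2(n+\ell+1)$. We call the $n+\ell$ even numbers $2,4,\dots,m-2$ *gates*. The first $k$ of them are *left gates*, the next $\ell$ are *edge gates*, and the last $n-k$ are *right gates*. Fix a bijection between the edge gates and the edges of $\Gamma$. A vertex $t\in[n]$ is *incident* with a gate $j$ if $j$ is an edge gate whose edge contains $t$.

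The intuition is as follows. Our graph will have a 2-factor consisting of $m/2$ cycles lying side by side, with a gate between any two neighbors. A Hamiltonian cycle must cross every gate. Each vertex $t$ of $\Gamma$ chooses one position. This allows a crossing at that position, and at every gate further to the right that is incident with $t$.

For every $t\in[n]$, we create a *block* with the following vertices.

| Range | Odd vertex | Even vertex |
|---|---|---|
| $j\in[m]$ | $p^t_j$ in column $2j-1$ | $q^t_j$ in column $2j$ |
| $j\in[m-1]$ | $c^t_j$ in column $2j+1$ | $b^t_j$ in column $2j$ |
| gates $j$ incident with $t$ | $x^t_j$ in column $2j-1$ | $y^t_j$ in column $2j$ |

We call $p^t_j$ and $q^t_j$ the *terminals of index $j$*. Outside the blocks, we add for every $i\in[m/2]$ an even vertex $u_i$ in column $4i-2$ and an odd vertex $v_i$ in column $4i-1$.

Let $X_t$ and $Y_t$ list the vertices $x^t_j$ and $y^t_j$, respectively, in any order. Define

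$$
\begin{aligned}
J_0&=p^1_1\cdots p^1_m\;u_1\cdots u_{m/2},\\
M_t&=X_t\;Y_t\;c^t_{m-1}b^t_{m-1}\;c^t_{m-2}b^t_{m-2}\cdots c^t_1b^t_1 &&(1\le t\le n),\\
J_t&=p^{t+1}_1q^t_1\;p^{t+1}_2q^t_2\cdots p^{t+1}_mq^t_m &&(1\le t<n),\\
J_n&=v_1\cdots v_{m/2}\;q^n_1\cdots q^n_m.
\end{aligned}
$$

Set $w=J_0M_1J_1\cdots M_nJ_n$ and $G=G(w)$. The graph $G$ has $O((n+\ell)^2)$ vertices, and exactly half of them are even. We omit the superscript $t$ when the block is clear.

Reading off the word, the edges of $G$ are exactly the following.

1. *Links.* These are the edges $q^t_jp^{t+1}_j$, the edges from $u_i$ to $p^1_{2i-1}$ and $p^1_{2i}$, and the edges from $v_i$ to $q^n_{2i-1}$ and $q^n_{2i}$. Every terminal lies on exactly one link.
2. *Block edges.* Within a block, $p_j$ and $x_j$ are adjacent to all vertices of the block in columns $2j-2$ and $2j$. The vertex $c_j$ is adjacent to $b_j$, $q_j$ and $q_{j+1}$.
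3. *Long edges.* Every odd vertex of a block is adjacent to all vertices of later blocks that lie in a neighboring column.

We begin with the easier direction of the reduction.

**Lemma 3.3.** *If $\Gamma$ has a vertex cover of size $k$, then $G$ has a Hamiltonian cycle.*

*Proof.* Let $K$ be such a cover. Choose a bijection $t\mapsto\theta_t$ from $[n]$ to the set of left and right gates that maps $K$ onto the left gates. In block $t$, join $p_j$ to $q_j$ by the path

$$
\begin{cases}
p_j\,b_j\,c_j\,q_j&\text{if }j<\theta_t,\\
p_j\,q_j&\text{if }j=\theta_t,\\
p_j\,b_{j-1}\,c_{j-1}\,q_j&\text{if }j>\theta_t.
\end{cases}
$$

If $t$ is incident with $j$, insert $y_j\,x_j$ directly after $p_j$. This gives a path again, because $y_j$ is adjacent to $p_j$ and $x_j$, and $x_j$ is adjacent to both $b_{j-1}$ and $b_j$.

These $m$ paths partition the block. The paths of all blocks, together with the links, form a 2-factor with cycles $Z_1,\dots,Z_{m/2}$. The cycle $Z_i$ contains the terminals of index $2i-1$ and $2i$.

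For every gate $j$, we select a block $t$. If $j$ is a left or right gate, take the block with $\theta_t=j$. If $j$ is an edge gate, take some $t\in K$ incident with $j$, and note that then $\theta_t<j$.

In the selected block, the successor $z$ of $p_j$ on its path is $q_j$ in the first case and $y_j$ in the second. In both cases, $z$ lies in column $2j$. The successor of $p_{j+1}$ is $b_j$, since $j+1>\theta_t$ and $j+1$ is not a gate. Hence we can replace the edges $p_jz$ and $p_{j+1}b_j$ by the block edges $p_jb_j$ and $p_{j+1}z$.

Perform these replacements for $j=2,4,\dots,m-2$ in this order. Different gates remove different edges. The replacement at $j$ removes one edge from the cycle already formed from $Z_1,\dots,Z_{j/2}$ and one edge from $Z_{j/2+1}$, and it joins these two cycles into one. At the end, a single cycle remains. ∎

### 3.3 Cuts that a 2-factor cannot cross

For the converse, fix an arbitrary 2-factor $F$ of $G$. We first use the half-graphs to rule out all long edges.

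**Lemma 3.4.** *The 2-factor $F$ contains every link and no long edge.*

*Proof.* We show by induction on $t$ that $F$ contains all links at $p^t_1,\dots,p^t_m$, and that $F$ contains no long edge whose odd end lies in a block before $t$. For $t=1$, this holds because every $u_i$ has degree 2 in $G$.

Assume the statement for $t$. The block has equally many odd and even vertices, say $a$ of each. Let $D$ be the number of its block edges in $F$.

The odd vertices of the block have total degree $2a$ in $F$, and $m$ of these edges are links. So $D\le 2a-m$, with equality only if no odd vertex of the block lies on a long edge of $F$.

The even vertices of the block also have total degree $2a$. By the induction hypothesis, they lie on no long edge of $F$, and they lie on at most $m$ links. So $D\ge2a-m$, with equality only if all links at $q^t_1,\dots,q^t_m$ belong to $F$.

Both equalities therefore hold. This proves the statement for $t+1$ if $t<n$, and it completes the proof if $t=n$. ∎

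Let $F_t$ be the restriction of $F$ to block $t$. By Lemma 3.4, the terminals have degree 1 in $F_t$, and all other vertices of the block have degree 2. Next, we show that $F_t$ singles out one position, as the paths in Lemma 3.3 do.

**Lemma 3.5.** *For every block $t$, there is an index $\theta_t\in[m]$ such that*

*(a) $b_ic_i$ and $c_iq_i$ belong to $F_t$ for all $i<\theta_t$, and*

*(b) $c_{i-1}q_i$ belongs to $F_t$ for all $i>\theta_t$, and $b_ic_i$ belongs to $F_t$ for all $i$ with $\theta_t<i<m$.*

*Proof.* Let $C=\{c_1,\dots,c_{m-1}\}$. Let $\alpha$ be the number of edges $b_ic_i$ missing from $F_t$. Let $\beta$ be the number of vertices $q_i$ whose unique neighbor in $F_t$ is not in $C$.

The block neighbors of $c_i$ are $b_i$, $q_i$ and $q_{i+1}$. Counting the edges of $F_t$ at $C$ gives
$$2(m-1)=(m-1-\alpha)+(m-\beta),$$
so $\alpha+\beta=1$. Let $\theta_t$ be the index of the one exception. For every $i\neq\theta_t$, the neighbor of $q_i$ is $c_{i-1}$ or $c_i$, and $b_ic_i\in F_t$ if $i<m$.

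We prove (a) by induction on $i$. The vertex $c_{i-1}$ either does not exist or already has the two neighbors $b_{i-1}$ and $q_{i-1}$. So the neighbor of $q_i$ is $c_i$.

We prove (b) by downward induction on $i$. The vertex $c_i$ either does not exist or already has the two neighbors $b_i$ and $q_{i+1}$. So the neighbor of $q_i$ is $c_{i-1}$. ∎

We say that block $t$ *opens* the gate $j$ if $\theta_t=j$, or if $\theta_t<j$ and $t$ is incident with $j$.

**Lemma 3.6.** *If $F$ is a Hamiltonian cycle, then every gate is opened by some block.*

*Proof.* Let $j$ be a gate.

**Claim.** *If block $t$ does not open $j$, then its vertices can be split into two sets with no edge of $F_t$ between them. One set contains the terminals of index at most $j$, and the other contains the remaining terminals.*

*Proof of the claim.* Call a subset $S$ of the block *balanced* if its odd vertices and its even vertices have the same total degree in $F_t$. Suppose that $S$ is balanced and that every edge of $F_t$ at an odd vertex of $S$ ends in $S$. Since $F_t$ is bipartite, these edges exhaust the degrees of the even vertices of $S$. Hence no edge of $F_t$ leaves $S$.

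First assume that $j<\theta_t$. Let $S$ consist of all vertices $p_i,q_i,b_i,c_i,x_i,y_i$ of the block with $i\le j$. It is balanced, because it is a union of pairs $\{p_i,q_i\}$, $\{c_i,b_i\}$ and $\{x_i,y_i\}$.

For $i\le j$, all block neighbors of $p_i$ and $x_i$ lie in columns at most $2j$, and thus in $S$. By Lemma 3.5(a), the neighbors of $c_i$ in $F_t$ are $b_i$ and $q_i$, which also lie in $S$. So no edge of $F_t$ leaves $S$.

Now assume that $j>\theta_t$. Since block $t$ does not open $j$, the vertices $x_j$ and $y_j$ do not exist. Let $S$ consist of the vertices $p_i,q_i,x_i,y_i$ with $i>j$ and the vertices $b_i,c_i$ with $i\ge j$. Again, $S$ is balanced.

For $i>j$, all block neighbors of $p_i$ and $x_i$ lie in columns at least $2j$. The only even vertex of the block in these columns that is not in $S$ is $q_j$. By Lemma 3.5(b), the unique neighbor of $q_j$ in $F_t$ is $c_{j-1}$. The same lemma shows that, for $i\ge j$, the neighbors of $c_i$ in $F_t$ are $b_i$ and $q_{i+1}$, which lie in $S$. So no edge of $F_t$ leaves $S$.

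In both cases, $S$ and its complement in the block are the required sets. ◇

Suppose that no block opens $j$. From each block, take the set of the claim that contains the terminals of index at most $j$. Let $L$ be the union of these sets, together with the vertices $u_i$ and $v_i$ for $i\le j/2$.

By the claim, no block edge of $F$ leaves $L$. No link leaves $L$, because $j$ is even. By Lemma 3.4, $F$ has no other edges. Since $L$ contains $p^1_1$ but not $p^1_m$, the 2-factor $F$ is disconnected. ∎

**Lemma 3.7.** *If $G$ has a Hamiltonian cycle, then $\Gamma$ has a vertex cover of size $k$.*

*Proof.* Let $F$ be a Hamiltonian cycle. No vertex of $\Gamma$ is incident with a left or right gate. By Lemma 3.6, each of these $n$ gates therefore equals $\theta_t$ for some $t$. There are only $n$ blocks, so $t\mapsto\theta_t$ is a bijection onto the left and right gates.

Let $K$ be the set of the $k$ vertices $t$ for which $\theta_t$ is a left gate. Consider an edge gate $j$. It is opened by some block $t$, and $\theta_t\ne j$. Hence $t$ is incident with $j$ and $\theta_t<j$. All right gates exceed $j$, so $t\in K$. Thus $K$ covers every edge of $\Gamma$. ∎

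### 3.4 From bipartite graphs to tolerance graphs

It remains to treat Hamiltonian paths and the graphs $G^+(w)$.

**Theorem 3.8.** *Hamiltonian Cycle and Hamiltonian Path are NP-complete on each of the following classes:*

*(a) interval bigraphs of twin-width at most 2, and*

*(b) graphs of twin-width at most 2 that are both probe interval graphs and tolerance graphs.*

*This holds even if a 2-sequence and the interval representations are given. Under ETH, neither problem can be solved in time $2^{o(\sqrt N)}$ on either class.*

*Proof.* Both problems are in NP. By Lemmas 3.3 and 3.7, the graph $G(w)$ has a Hamiltonian cycle exactly if $\Gamma$ has a vertex cover of size $k$.

For paths, replace $u_1$ by a vertex $u'$ in column 2 and a vertex $u''$ in column 0. Let $w'$ be obtained from $w$ by replacing $J_0$ with
$$p^1_2\;u'\;p^1_1\;u''\;p^1_3\cdots p^1_m\;u_2\cdots u_{m/2}.$$
In $G(w')$, the only neighbor of $u'$ is $p^1_2$, and the only neighbor of $u''$ is $p^1_1$. All other adjacencies are unchanged. Every Hamiltonian path of $G(w')$ ends in $u'$ and $u''$, and identifying these two vertices gives back $G(w)$. So $G(w')$ has a Hamiltonian path exactly if $G(w)$ has a Hamiltonian cycle. Together with Lemmas 3.1 and 3.2, this proves (a).

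In $G^+(w)$, the even vertices form an independent set containing half of all vertices. Every Hamiltonian cycle therefore alternates between even and odd vertices, and so it lies in $G(w)$. In $G^+(w')$, the even vertices are independent and outnumber the odd vertices by one. Every Hamiltonian path therefore alternates as well, and so it lies in $G(w')$. Together with Lemmas 3.1 and 3.2, this proves (b).

All four graphs have $N=O((n+\ell)^2)$ vertices. An algorithm with running time $2^{o(\sqrt N)}$ would thus solve Vertex Cover in time $2^{o(n+\ell)}$. ∎

## 4 Algorithms for twin-width 2

Our hard instances have about as many blocks as columns, so their size is quadratic in that of $\Gamma$. We now show that this loss is essentially unavoidable. The reason is that a red path has only two ends and can contain only few large parts.

**Lemma 4.1.** *Every $N$-vertex graph of twin-width at most 2 has rank-width at most $14\lceil\sqrt N\rceil$.*

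*Proof.* Assume that $N\ge2$, set $s=\lceil\sqrt N\rceil$, and fix a 2-sequence. Call a part *big* if it has at least $s$ vertices, and *small* otherwise. Each partition has at most $s$ big parts. A *cluster* of a partition is the union of the parts in a connected component of the red graph restricted to the big parts.

We first show that every cluster $X$ satisfies $\rho(X)\le3s$. Its parts form a red path or a red cycle. Hence at most two parts outside $X$ are red neighbors of parts in $X$, and these are small. Their vertices contribute at most $2s$ to the rank. Every other part outside $X$ is homogeneous to each of the at most $s$ parts in $X$. Together, these contribute at most $s$.

Now consider a step that merges $P$ and $Q$. Big parts stay big, and supersets of two non-homogeneous sets are non-homogeneous. So every old cluster is contained in a new cluster. A new cluster that does not contain $P\cup Q$ is red-connected already before the step, and hence it is an old cluster.

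Let $X$ be a new cluster containing $P\cup Q$. Removing the part $P\cup Q$ from its red path or cycle leaves at most two red paths, each contained in one old cluster. Each of $P$ and $Q$ is either small or contained in an old cluster. Thus $X$ is the disjoint union of at most four old clusters and fewer than $2s$ further vertices. By subadditivity, any union of some of these clusters and vertices has rank at most $4\cdot3s+2s=14s$.

We build a binary tree for every cluster, by induction along the sequence. For a cluster $X$ as above, combine the trees of its old clusters and its further vertices in any way. The leaf set of every subtree then has rank at most $14s$. The first partition has no clusters, and $V(G)$ is a cluster of the last one. Its tree is the required rank-decomposition. ∎

In general, passing from rank-width to clique-width can cost an exponential. Linear neighborhood complexity avoids this.

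**Lemma 4.2.** *Let $G$ have twin-width at most 2. From a rank-decomposition of $G$ of width at most $r$, where $r\ge1$, one can compute an $O(r)$-expression of $G$ in polynomial time.*

*Proof.* Let $X$ be the leaf set of a subtree. Group the vertices of $X$ into *classes* according to their neighborhoods outside $X$. Choose at most $r$ vertices outside $X$ whose columns span the column space of the adjacency matrix of the cut. Two rows that agree on these columns are equal. By Theorem 2.1, $X$ has at most $cr$ classes.

We construct $G[X]$ bottom-up, with one label for each class. Let $X_1$ and $X_2$ be the leaf sets of the two children. Give their classes disjoint sets of labels and take the disjoint union. Each class of $X_1$ is homogeneous to each class of $X_2$, so the missing edges can be added between label classes. Each class of $X$ is a union of classes of $X_1$ and $X_2$, so we can finish by relabeling. This uses at most $2cr$ labels. ∎

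**Theorem 4.3.** *Hamiltonian Cycle and Hamiltonian Path can be solved on graphs of twin-width at most 2 in time $2^{O(\sqrt N\log N)}$, without a contraction sequence being given. If the input is $H_h$-semi-free, the same algorithm runs in time $N^{O(h)}$.*

*Proof.* Apply Theorem 2.2 for $k=1,2,\dots$ until it returns a rank-decomposition. Its width is $O(r)$, where $r=\max\{1,\operatorname{rw}(G)\}$. Lemma 4.2 turns it into an $O(r)$-expression, and Theorem 2.3 then solves Hamiltonian Cycle in time $N^{O(r)}$. For Hamiltonian Path, first add a universal vertex, which costs one more label.

By Lemma 4.1, we have $r=O(\sqrt N)$. If $G$ is $H_h$-semi-free, then $r=O(h)$ by Theorem 2.4. ∎

## 5 Conclusion

We showed that Hamiltonian Cycle and Hamiltonian Path become NP-complete exactly when the twin-width reaches 2. The hard instances are long red paths carrying half-graphs, the structure that Heinrich et al. [12] identified as the source of large rank-width in this class. Because these instances can be represented by intervals, the reduction also settles both problems on interval bigraphs, probe interval graphs and tolerance graphs.

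Our bounds for twin-width 2 differ by a factor of $\log N$ in the exponent, and we do not know which of them is closer to the truth. We also do not know whether the running time $N^{O(h)}$ on $H_h$-semi-free graphs of twin-width 2 can be improved to $f(h)\,N^{O(1)}$. Finally, Theorem 4.3 relies on the bound on the twin-width. We leave open whether Hamiltonian Cycle can be solved in subexponential time on all tolerance graphs.
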